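\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\bK}{\mathbf K}\newcommand{\bk}{\mathbf k}
\newcommand{\bZ}{\mathbf Z}\newcommand{\bv}{\mathbf v}
\newcommand{\F}{\mathbb F}\newcommand{\E}{\mathbb E}\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}\newcommand{\cN}{\mathcal N}\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}\newcommand{\cG}{\mathcal G}\newcommand{\fg}{\mathfrak g}
\newcommand{\sH}{\mathsf H}\newcommand{\sI}{\mathsf I}
\DeclareMathOperator{\hgt}{ht}\DeclareMathOperator{\vol}{vol}

\begin{document}
\title[Equidistribution with the exact error rate on fractals]{Pointwise equidistribution with the exact error rate on fractals over a local field of positive characteristic}
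\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kwon and Lim bounded the error in the ergodic theorem for a weighted diagonal action on $SL(d,\bK)/SL(d,\bZ)$ at Haar almost every point of a unipotent orbit. We determine the exact error, which obeys a law of the iterated logarithm. The same law holds for singular measures with restricted and weakly dependent digits, such as Markov and Gibbs measures on Cantor sets. For matrices with independent entries we give a necessary and sufficient condition on the digit sets. The dimension, the weights and the characteristic are arbitrary.
\end{abstract}
\maketitle

\section{Introduction}
Write $\bK=\F_q(\!(t^{-1})\!)$, $\bZ=\F_q[t]$ and $\cO=\F_q[\![t^{-1}]\!]$, with $|t|=q$ and $q$ a power of the prime $p$. For $d=m+n$, let $G=SL(d,\bK)$ and $X=G/SL(d,\bZ)$, and let $\mu$ be the invariant probability measure on $X$. Fix positive integers $a_i$ such that the coordinates of $w=(a_1,\dots,a_m,-a_{m+1},\dots,-a_d)$ add up to zero. Put
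$$g=\mathrm{diag}(t^{w_1},\dots,t^{w_d}),\qquad u_A=\begin{pmatrix}I_m&A\\0&I_n\end{pmatrix}\quad(A\in M=\mathrm{Mat}_{m\times n}(\bK)),$$
and $H=\{u_A\}$. Entries of $A$ are indexed by $1\le i\le m<j\le d$. Extending \cite{KSW}, Kwon and Lim \cite[Theorem 1.1]{KL} proved that for all $x\in X$, $\varphi\in C_c^\infty(X)$ and Haar almost every $A$,
\begin{equation}\label{old}
\frac1N\sum_{i<N}\varphi(g^iu_Ax)=\int\varphi\,d\mu+O\big(N^{-1/2}(\log N)^{3/2+\epsilon}\big).
\end{equation}

They were motivated by the question of which subgroups have almost every point of every orbit generic for $g$. We ask how far Haar measure on $H$ can be thinned out, and what the true error is. For real $\varphi$, set
$$\sigma(\varphi)^2=\sum_{i\in\mathbb Z}\mathrm{Cov}_\mu(\varphi,\varphi\circ g^i).$$
We say that a measure $\nu$ on $M$ satisfies the \emph{law of the iterated logarithm} if for every $x\in X$, every $\varphi\in C_c^\infty(X)$, $\nu$-almost every $A$, and both signs,
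\begin{equation}\label{lil}
\limsup_{N\to\infty}\frac{\pm\sum_{i<N}\big(\varphi(g^iu_Ax)-\int\varphi\,d\mu\big)}{\sqrt{2N\log\log N}}=\sigma(\varphi).
\end{equation}
We shall see that $\sigma(\varphi)>0$ for indicators of small congruence neighbourhoods. Thus the rate $(\log\log N/N)^{1/2}$ given by \eqref{lil} cannot be improved.

\begin{de}
A random sequence $(\xi_i)_{i\ge0}$ in a finite set $D$ is \emph{regular} if there is $c>0$ such that, for all $i\ge s\ge0$:
\begin{itemize}
\item[(R1)] given any past $(\xi_0,\dots,\xi_{i-1})$, the term $\xi_i$ takes each value in $D$ with probability at least $c$;
\item[(R2)] for two pasts with the same last $s$ terms, the conditional laws of $(\xi_i,\xi_{i+1},\dots)$ differ by at most $c^{-1}q^{-cs}$ in total variation.
\end{itemize}
\end{de}
Stationarity is not required. Independent sequences and Markov chains satisfying (R1) are regular, as are Gibbs measures of H\"older potentials on the full shift.

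\begin{thm}\label{digits}
Let $\nu$ be the law of a matrix with independent entries, where the coefficients of $1,t^{-1},t^{-2},\dots$ in $A_{ij}\in\cO$ form a regular sequence in a set $D_{ij}\subset\F_q$. Let $E=\{(i,j):|D_{ij}|\ge2\}$. Then $\nu$ satisfies the law of the iterated logarithm if and only if both of the following hold.
\begin{itemize}
\item[(i)] We have $\sum_{i\in I}w_i>0$ for each nonempty $I\subsetneq\{1,\dots,d\}$ such that $(i,j)\in E$ and $j\in I$ imply $i\in I$.
\item[(ii)] There are no proper subfield $\F'\subset\F_q$ and $c_1,\dots,c_d\in\F_q^\times$ with $D_{ij}-D_{ij}\subset c_ic_j^{-1}\F'$ for all $i,j$.
\end{itemize}
If either fails, then for some $x$ all points $g^Nu_Ax$, with $N\ge0$ and $A\in\operatorname{supp}\nu$, avoid a fixed nonempty open set.
\end{thm}

Taking all $D_{ij}=\F_q$ with uniform independent digits gives the sharp form of \eqref{old}. Condition (i) always holds when all entries are random, and (ii) always holds when $q$ is prime. Thus coefficients in $\{0,1\}\subset\F_p$ chosen by an arbitrarily biased coin suffice. Some entries may even vanish: for $w=(2,1,-1,-2)$, upper triangular matrices $A$ satisfy (i).

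We deduce Theorem~\ref{digits} from a result that allows dependent entries. Define $T\colon M\to M$ by $gu_Ag^{-1}=u_{TA}$. The \emph{hull} of $D\subset M$ is the smallest closed additive group $L\supset D-D$ with $TL=L$. Let $V$ be $\mathfrak{sl}_d(\bK)$ modulo its scalar matrices, with $G$ acting by conjugation. It is graded by the weight spaces $V^\lambda=\ker(g-t^\lambda)$. The degree of a graded subspace $W$ is $\deg W=\sum_\lambda\lambda\dim(W\cap V^\lambda)$.

\begin{de}
The group $L$ is \emph{expanding} if there is a closed subfield $\bk\subset\bK$, containing $t^e$ for some $e\ge1$, with two properties. First, $L$ contains a $\bk$-line $U$. Second, every graded $\bk$-subspace $0\ne W\subsetneq V$ invariant under all $u_A$, $A\in L$, has positive degree.
\end{de}

\begin{thm}\label{main}
Let $(\xi_i)$ be a regular sequence in a finite set $D\subset\mathrm{Mat}_{m\times n}(\cO)$ with expanding hull. Then the law $\nu$ of $A=\sum_{i\ge0}T^{-i}\xi_i$ satisfies the law of the iterated logarithm.
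\end{thm}

The group $M$ is expanding (Section 5), so every $D$ with hull $M$ is allowed. Haar measure on any closed expanding $L=TL$ is also covered. Indeed, put $L'=L\cap\mathrm{Mat}_{m\times n}(\cO)$, take uniform digits representing $L'/T^{-1}L'$, and vary $x$ over the cosets of $L'$. For general $D$ we prove only the sufficiency of the expanding condition.

We also extend \cite[Theorem 1.3]{KL} to these measures and to all base points. Let $\alpha(\Lambda)$ be the largest inverse covolume of a submodule of the lattice $\Lambda\in X$. Let $C_\alpha(X)$ consist of the $\mu$-almost everywhere continuous functions that are $O(\alpha)$.

\begin{thm}\label{unb}
For $\nu$ as in Theorem~\ref{main}, every $x$, and $\nu$-almost every $A$, we have $\frac1N\sum_{i<N}\varphi(g^iu_Ax)\to\int\varphi\,d\mu$ for all $\varphi\in C_\alpha(X)$.
\end{thm}

For Haar measure and $d=2$, limit laws for Diophantine counts over $\bK$ appear in \cite{DFN}. The other closest results are over $\mathbb R$. Kim and Mor \cite{KM} obtained the error $O((\log N/N)^{1/2})$ on full horospheres. Genericity on fractals, without a rate, is proved in \cite{SW,PS,PSS}, and our expanding condition is modelled on the expansion on Grassmannians in \cite{PS}. Effective equidistribution of translates of fractal measures is proved in \cite{KhL,BHZ}, and with weights in \cite{AG,Zh}.

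Our overall plan (recurrence, nearly full dimension, spectral gap) is that of B\'enard, He and Zhang \cite{BH,BHZ}. Brascamp--Lieb inequalities were used to control projections in \cite{BH2,Lin}. The dimension gain in \cite{BH,BHZ} rests on Bourgain's projection theorem, which fails over $\bK$ because of subfields. Instead we show that entropy, averaged over scales, is almost nondecreasing in time. When it stops growing, the distribution is nearly invariant under the digits, and hence under their hull. A perturbed Brascamp--Lieb inequality then spreads full dimension from the line $U$ to all of $V$.

Section 2 treats non-divergence and Section 3 the entropy inequalities. Theorems~\ref{main}, \ref{digits} and \ref{unb} are proved in Sections 4, 5 and 6 respectively.

\section{Quantitative non-divergence}
Except in Section 5, we assume the hypotheses of Theorem~\ref{main}. Logarithms are to base $q$, apart from the normalization in \eqref{lil}. Constants may depend on $q,w,D,c,\bk,U$.

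Subtracting a fixed digit only changes $x$, so we assume $0\in D$. Let $\cN$ be the set of laws of $\sum T^{-i}\xi_i$ for all sequences satisfying (R1) with our $c$. They have a common compact support $S\subset L$. Let $\cF_i$ be generated by $\xi_0,\dots,\xi_{i-1}$. Given $\cF_i$, the remaining digits are regular with the same $c$. If $y_0=x$ and $y_{i+1}=gu_{\xi_i}y_i$, then
\begin{equation}\label{walk}
g^iu_Ax=u_{A'}y_i,\qquad A'=\sum_{j\ge0}T^{-j}\xi_{i+j}.
\end{equation}

The centre acts trivially on $X$, so we replace $G$ by its image in $PGL(d,\bK)$. Let $G_0$ be the image of $SL(d,\cO)$. For $l\ge1$, let $G_l$ consist of the elements of $G$ proportional to some $I+Y$ with $\|Y\|\le q^{-l}$. This choice is what lets us treat $p\mid d$. The group $G_l$ is normal in $G_0$, of index at most $q^{d^2l}$. The image of the usual congruence subgroup of level $l$ lies between $G_{dl}$ and $G_l$, since $|z^d-1|\ge|z-1|^d$ when $|z-1|<1$.

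\begin{lem}\label{good}
For each $s$ there is $\theta>0$ with the following property. If $P\colon M\to\bk$ is a $\bk$-polynomial of degree at most $s$ that is not identically zero on $L$, then $\|P\|:=\max_S|P|>0$ and
$$\nu\{|P|<\eta\|P\|\}\ll_s\eta^\theta\qquad(\nu\in\cN,\ \eta>0).$$
The same holds for any fixed Cartesian power of $L$ and $\nu$.
\end{lem}
\begin{proof}
The maps $\phi_\xi(A)=\xi+T^{-1}A$, $\xi\in D$, act invertibly on the finite-dimensional space of polynomial functions on $L$ of degree at most $s$. They preserve the subspace of functions vanishing on $S$, and therefore so does the group they generate. This group contains the translations by all $T^i\xi$, so the orbit of $0\in S$ is dense in $L$. Hence that subspace is zero and $\|\cdot\|$ is a norm.

By equicontinuity, there is $h$ such that each $P$ satisfies $|P|=\|P\|$ on $\phi(S)$ for some composition $\phi$ of $h$ maps $\phi_\xi$. There is also $\rho\in(0,1)$ with $\|P\circ\phi\|\ge\rho\|P\|$ for all such compositions. Given the first $jh$ digits, the next $h$ therefore force $|P(A)|\ge\rho^j\|P\|$ with probability at least $c^h$. So $\nu\{|P|<\rho^j\|P\|\}\le(1-c^h)^j$. For Cartesian powers, use the corresponding power of $D$.
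\end{proof}

Let $V(\cO)$ be the image of $\mathfrak{sl}_d(\cO)$. We norm exterior powers by means of the lattices $V(\cO)$ and $\cO^d$. Write $\bv^+$ for the sum of the components of $\bv$ of positive weight. Dimensions of subspaces of $V$ are taken over $\bk$.

\begin{lem}\label{expand}
There is $\theta>0$ such that $\nu\{A:\|(u_A\bv)^+\|<\eta\}\ll\eta^\theta$ for all $\nu\in\cN$ and all decomposable unit vectors $\bv$ in $\bigwedge_\bk^jV$, $0<j<\dim V$, or in $\bigwedge_\bK^j\bK^d$, $0<j<d$.
\end{lem}
\begin{proof}
By compactness and Lemma~\ref{good}, it suffices to show that $(u_A\bv)^+$ is not identically zero on $L$. Let $\lambda$ be the largest weight occurring in any $u_A\bv$ with $A\in L$. Fix such an $A$, and let $\bv'\ne0$ be the component of weight $\lambda$. For $B\in L$, as $i\to\infty$ through multiples of $e$,
$$u_B\bv'=\lim t^{-i\lambda}u_Bg^iu_A\bv=\lim t^{-i\lambda}g^iu_{A+T^{-i}B}\bv=\bv'.$$
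Thus $\bv'$ represents a graded $L$-invariant subspace $Y$ of degree $\lambda$. In the first case $\lambda>0$ by hypothesis. In the second case, apply the hypothesis to $\mathrm{Hom}(\bK^d/Y,Y)\subsetneq V$, which has degree $[\bK:\bk]\,d\lambda$.
\end{proof}

The next construction follows Eskin and Margulis \cite{EM}.

\begin{prop}\label{height}
There are a $G_0$-invariant function $\hgt\colon X\to[1,\infty)$ and $i_0,\theta_1>0$ such that $\hgt(gy)\asymp\hgt(y)$ and
\begin{equation}\label{drift}
\int\hgt(g^{i_0}u_Ay)\,d\nu(A)\le1+\tfrac12\hgt(y)\qquad(\nu\in\cN).
\end{equation}
In particular $\E\hgt(y_i)\ll\hgt(x)$. Moreover, $G_l$ acts freely at $y$ unless $\hgt(y)\gg q^{\theta_1l}$.
\end{prop}
\begin{proof}
Put $\theta'=\theta/2$ and $\gamma=g^{i_0}u_A$. For large $i_0$, Lemma~\ref{expand} gives $\int\|\gamma\bv\|^{-\theta'}d\nu\le\|\bv\|^{-\theta'}/2d$ for decomposable $\bv\in\bigwedge^j\bK^d$, $0<j<d$. Choose $C$ strictly larger than all $|\log(\|\gamma\bv\|/\|\bv\|)|$. Let $\Delta_j$ be a rank $j$ submodule of $\Lambda$ of least covolume $\|\Delta_j\|$. Define
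$$\beta_j(\Lambda)=-\log\|\Delta_j\|,\qquad\hgt(\Lambda)=\max_{0\le j\le d}q^{\theta'(\beta_j(\Lambda)-Cj(d-j))}.$$

Suppose the maximum for $\gamma\Lambda$ is attained at $0<j<d$ by $\gamma\Delta$. Then $\beta_{j-i}+\beta_{j+i}\le2\beta_j-2C$ at $\gamma\Lambda$ for $i\ge1$. Apply the standard inequality $\|\Delta\cap\Delta'\|\|\Delta+\Delta'\|\le\|\Delta\|\|\Delta'\|$ in $\gamma\Lambda$. It gives $\|\gamma\Delta'\|\ge q^{2C}\|\gamma\Delta\|$ for every other primitive $\Delta'$ of rank $j$. Hence $\Delta=\Delta_j$, and in all cases
$$\hgt(\gamma\Lambda)\le1+\sum_{0<j<d}q^{-\theta'Cj(d-j)}\|\gamma\Delta_j\|^{-\theta'}.$$
Integration gives \eqref{drift}.

Finally, $\Lambda$ has a basis whose norms have product $1$. If $\rho=q^{-\beta_1(\Lambda)}$, these norms are at most $\rho^{1-d}$. So if $I+Y$ preserves $\Lambda$ and $\|Y\|<\rho^d$, then $Y=0$. This proves the last assertion.
\end{proof}

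\section{Entropy inequalities}
We write $\sH$ for Shannon entropy and $\sI$ for mutual information. Let $b$ be the largest weight of $V$, and put $F_A^\lambda=u_A^{-1}\bigoplus_{\lambda'\le\lambda}V^{\lambda'}$. For a function $f$ on subspaces, set
$$\Gamma_A(f)=bf(V)-\sum_{\lambda=-b}^{b-1}f(F_A^\lambda).$$
If $\bv$ represents a subspace $W$, then $\Gamma_A(\dim(W\cap\cdot))$ is the largest weight in $u_A\bv$. This is seen from a basis of $W$ adapted to the flag.

The following is the Brascamp--Lieb induction of \cite{BCCT}.

\begin{lem}\label{BL}
Let $U_i$ be finitely many subspaces of a finite-dimensional space $\mathcal V$ over any field. Suppose $c_i\ge0$ and $\sum c_i\dim(U_i\cap W)\le\dim W$ for all subspaces $W$. For functions $f$ with $f(0)=0$, the inequality $\sum c_if(U_i)\le f(\mathcal V)$ is then a finite nonnegative combination of inequalities of the forms
$$f(W)\le f(W+W'),\qquad f(W)+f(W')\le f(W\cap W')+f(W+W').$$
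\end{lem}
\begin{proof}
Discard the zero subspaces. The permitted $(c_i)$ form a compact polytope, so it suffices to treat a vertex. Suppose the constraint of some $0\ne W\ne\mathcal V$ is an equality. Then the hypothesis holds for the $U_i\cap W$ in $W$ and for the $(U_i+W)/W$ in $\mathcal V/W$. Induction on dimension and $f(U_i)\le f(U_i\cap W)+f(U_i+W)-f(W)$ finish this case. Otherwise at most one $c_i$ is nonzero, and it is at most $1$.
\end{proof}

Let $\ell$ be a multiple of $e$. For a $\bk$-subspace $W$, let $W_\ell$ be the image of $W(\cO)=W\cap V(\cO)$ in $V(\cO)/t^{-\ell}V(\cO)$. Then $\log|W_\ell|=\ell\dim W/[\bK:\bk]$. Call a function $f$ on the subgroups of a finite abelian group \emph{admissible} if it satisfies the two types of inequality in Lemma~\ref{BL}, $f(0)=0$, and $f(Y')-f(Y)\le\log[Y':Y]$ for $Y\subset Y'$. We abbreviate $f(W_\ell)$ to $f(W)$, and regard $U\subset M$ as a line in $V$.

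\begin{prop}\label{local}
Let $\epsilon\in\{0,\frac12\}$. As $\ell\to\infty$, uniformly in $\nu\in\cN$ and admissible $f$ on $V_\ell$,
$$\int\Gamma_A(f)\,d\nu(A)\ge\epsilon\Big(f(U)-\frac{f(V)}{\dim V}\Big)-o(\ell).$$
\end{prop}
\begin{proof}
Fix $\nu_0\in\cN$ and a small $\eta$. Cover the decomposable unit vectors of Lemma~\ref{expand} by finitely many balls of radius less than $\eta$, and apply the law of large numbers at their centres. For some $s$, we obtain a set of tuples $\mathbf A=(A_1,\dots,A_s)$ of positive $\nu_0^{\otimes s}$-measure such that, for every $\bv$, we have $(u_{A_i}\bv)^+=0$ for only $O(\eta^\theta s)$ indices $i$. Weights are bounded integers. So for small $\eta$ these tuples satisfy
\begin{equation}\label{stable}
\frac1s\sum_i\Gamma_{A_i}(\dim(W\cap\cdot))\ge\frac12\qquad(0\ne W\subsetneq V).
\end{equation}
For $W=V$ the left side is zero.

By Lemma~\ref{good}, nonzero polynomial functions on $L^s$ have null zero sets. The ring of polynomial functions is therefore a domain; let $\mathbb K$ be its fraction field. Any finite collection of subspaces of $V\otimes_\bk\mathbb K$ specializes continuously outside the zero set of a nonzero polynomial, preserving dimensions, sums and intersections. By specialization, \eqref{stable} holds over $\mathbb K$ for the generic tuple. Hence
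\begin{equation}\label{datum}
\frac1s\sum_{i,\lambda}f(F_{A_i}^\lambda)+\epsilon f(U)\le\Big(b+\frac{\epsilon}{\dim V}\Big)f(V)
\end{equation}
holds over $\mathbb K$ for every $f=\dim(W\cap\cdot)$. Lemma~\ref{BL} derives \eqref{datum} from inequalities involving finitely many pairs $W,W'$. These specialize wherever some fixed nonzero polynomial $P(\mathbf A)$ does not vanish.

On the compact set $\{\mathbf A\in S^s:|P(\mathbf A)|\ge\eta'\}$, the index of $W(\cO)+W'(\cO)$ in $(W+W')(\cO)$ is bounded. Hence $W_\ell+W'_\ell$ has bounded index in $(W+W')_\ell$. By counting, $(W\cap W')_\ell$ has the same index in $W_\ell\cap W'_\ell$. On this set, \eqref{datum} therefore holds for admissible $f$ up to $O_{\eta'}(1)$. Elsewhere all terms are $O(\ell)$. Integrate against $\nu^{\otimes s}$, use Lemma~\ref{good}, and let $\eta'\to0$.
\end{proof}

We now pass to $X$. The spectral gap and the Cowling--Haagerup--Howe bound (see \cite[Section 2]{AGP}) give $c_0>0$ such that, for $h\in G$ and $G_l$-invariant $\phi,\psi\in L^2(X)$,
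\begin{equation}\label{mix}
|\mathrm{Cov}_\mu(\phi\circ h,\psi)|\ll q^{d^2l}\|h\|^{-c_0}\|\phi\|_2\|\psi\|_2.
\end{equation}
Fix an integer $C_1>4d^2/c_0$. For large $r$, put
$$R=(2+bC_1)r,\qquad B_j=G_{j\ell}.$$

For $j\ge1$, the map $I+Y\mapsto t^{j\ell}Y$ identifies $B_j/B_{j+1}$, equivariantly under $G_0$, with a subgroup $\fg_j$ of $\mathfrak{pgl}_d(\cO/t^{-\ell}\cO)$. This subgroup contains $V_\ell$: if $\operatorname{tr}Y=0$, the determinant can be corrected by a change of size at most $q^{-2j\ell}$. By the lower--diagonal--upper factorization, $\fg_j$ is generated by $V_\ell$ and the images of diagonal elements of $B_j$.

Call a random point $y\in X$ \emph{free} if it takes finitely many values and $B_{r-b}$ acts freely at each of them. For an open subgroup $P\subset B_{r-b}$, let $h(P)=\sH(Py)$ be the entropy of its orbit. The orbits $Py$ and $P'y$ together determine $(P\cap P')y$, and each determines $\langle P,P'\rangle y$. Therefore
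\begin{equation}\label{sub}
h(P\cap P')+h(\langle P,P'\rangle)\le h(P)+h(P').
\end{equation}
For $Y\subset\fg_j$ with preimage $\widehat Y\subset B_j$, put $f_j(Y)=h(B_{j+1})-h(\widehat Y)$. By \eqref{sub}, $f_j$ is admissible.

Suppose $B_{j_1}\subset P\subset B_{j_0}$, and let $P_j$ be the image of $P\cap B_j$ in $\fg_j$. Summing \eqref{sub} for the pairs $PB_{j+1},B_j$ gives two equivalent inequalities, with sums over $j_0\le j<j_1$:
\begin{equation}\label{slice}
h(B_{j_1})-h(P)\le\sum f_j(P_j),\qquad h(P)-h(B_{j_0})\ge\sum\big(f_j(\fg_j)-f_j(P_j)\big).
\end{equation}
For an interval $J=[r,r')$, define
\begin{align*}
\Phi_J(y)&=\sum_{j\in J}\sH(B_jy),&\Theta(y)&=\sum_{r\le j<R}\Big(f_j(U)-\frac{f_j(V)}{\dim V}\Big),\\
\delta_j(y)&=-\log\vol B_j-\sH(B_jy),&\Psi(y)&=\sum_{r\le j<R}\big(\log|V_\ell|-f_j(V)\big).
\end{align*}
Here $\vol B_j$ is the $\mu$-measure of a free orbit. Thus $\delta_j(y)$ is the relative entropy of $B_jy$ with respect to $\mu$. It is nonnegative and nondecreasing in $j$.

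\begin{prop}\label{step}
Let $y$ be free and $\nu\in\cN$. If $\epsilon=0$, or if $\epsilon=\frac12$ and $r'\ge R$, then
$$\int\Phi_J(g^\ell u_Ay)\,d\nu(A)\ge\Phi_J(y)+\epsilon\Theta(y)-|J|\,o(\ell)-O(\ell).$$
\end{prop}
\begin{proof}
We have $\sH(B_jg^\ell u_Ay)=h(P)$ for $P=u_A^{-1}g^{-\ell}B_jg^\ell u_A$, and $B_{j+b}\subset P\subset B_{j-b}$. Normalize $I+Y$ by $Y_{dd}=0$ and conjugate entry by entry. This shows $P_{j+\lambda}\subset Q_\lambda$, where $u_AQ_\lambda$ is the part of $\fg_{j+\lambda}$ of weights at most $\lambda$.

For $\lambda<0$ we have $Q_\lambda=(F_A^\lambda)_\ell$. For $\lambda\ge0$ we have $Q_\lambda\cap V_\ell=(F_A^\lambda)_\ell$, so admissibility gives
$$f_{j+\lambda}(\fg_{j+\lambda})-f_{j+\lambda}(Q_\lambda)\ge f_{j+\lambda}(V)-f_{j+\lambda}(F_A^\lambda).$$
By \eqref{slice},
$$h(P)-h(B_j)\ge\sum_{\lambda=-b}^{b-1}\big(\mathbf 1_{\lambda\ge0}f_{j+\lambda}(V)-f_{j+\lambda}(F_A^\lambda)\big).$$
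Summed over $j\in J$, the right side is $\sum_{j\in J}\Gamma_A(f_j)+O(\ell)$. Apply Proposition~\ref{local}, with $\epsilon$ for $j<R$ and with $0$ for $j\ge R$.
\end{proof}

\begin{lem}\label{full}
If $y$ is free, $u\in G_0$ and $\gamma=g^{C_1r\ell}u$, and if $\gamma y$ is free, then $\delta_{2r}(\gamma y)\le\Psi(y)+1$.
\end{lem}
\begin{proof}
The group $P=B_{2r}\cap\gamma^{-1}B_{2r}\gamma$ contains $B_R$. It also contains $u^{-1}zu$ for each diagonal $z\in B_{2r}$. Hence $P_j+V_\ell=\fg_j$ for $j\ge2r$, and
$$f_j(\fg_j)-f_j(P_j)\ge f_j(V)-\log|P_j\cap V_\ell|=\log[\fg_j:P_j]-\big(\log|V_\ell|-f_j(V)\big).$$
By \eqref{slice}, $h(P)-h(B_{2r})\ge\log[B_{2r}:P]-\Psi(y)$.

Let $y'$ be uniform on $B_{2r}y$. The last inequality says that the relative entropy of $Py$ with respect to $Py'$ is at most $\Psi(y)$. The same bound then holds for $B_{2r}\gamma y$ with respect to $B_{2r}\gamma y'$. By \eqref{mix} and the choice of $C_1$, the point $\gamma y'$ lies in any given free $B_{2r}$-orbit with probability at most $2\vol B_{2r}$. The lemma follows.
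\end{proof}

The last lemma uses conditionally independent trials, as in the entropic Balog--Szemer\'edi--Gowers theorem \cite{Tao}.

\begin{lem}\label{zigzag}
Let a finite abelian group $\Sigma$ act on a set. Let $Y$ be a finitely valued random point of that set, and let $\xi\in\Sigma$ be random, possibly dependent on $Y$. Suppose that the alternating sum of $2\kappa$ independent copies of $\xi$ has density at most $q^s$ with respect to the uniform law. If $\widetilde Y$ is uniform on $\Sigma Y$, then
$$\sH(\widetilde Y)-\sH(Y)\le\kappa\big(\sI(\xi;Y)+\sI(\xi;\xi Y)\big)+s.$$
\end{lem}
\begin{proof}
Start with $Y_0=Y$. Draw $\zeta_i$ from the law of $\xi$ given $Y=Y_{i-1}$. Then draw $\zeta_i'$ from the law of $\xi$ given $\xi Y=\zeta_iY_{i-1}$, and put $Y_i=(\zeta_i-\zeta_i')Y_{i-1}$. Each $Y_i$ has the law of $Y$.

By the chain rule, the relative entropy of $(Y_0,\zeta_1,\zeta_1',\dots,\zeta_\kappa,\zeta_\kappa')$ with respect to the product of its marginals is $\kappa(\sI(\xi;Y)+\sI(\xi;\xi Y))$. The map giving $Y_\kappa$ sends this product to a measure at most $q^s$ times the law of $\widetilde Y$. Relative entropy does not increase under maps, and that of $Y$ with respect to $\widetilde Y$ equals $\sH(\widetilde Y)-\sH(Y)$.
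\end{proof}

\section{Pointwise equidistribution with the exact error rate}
We first show that the points $z_i=y_{i\ell}$ rarely lie in a prescribed small set. Constants remain uniform over regular sequences with the same $D$ and $c$.

\begin{prop}\label{dim}
For every $c_1>0$ there are $C\in\mathbb N$ and $\delta_*>0$ such that the following holds for all large $r$ and $\ell\in e\mathbb N$, and all $x$. Let $\cB\subset X$ be $B_r$-invariant with $\mu(\cB)\le q^{-c_1r\ell}$. Let $\mathcal E$ be the event that $z_{Cr}\in\cB$ and $B_{r-b}$ acts freely at $z_0,\dots,z_{Cr}$. Then $\PP(\mathcal E)\le q^{-\delta_*r}$.
\end{prop}
\begin{proof}
Put $\eta=c_1/(3\dim V)$, and let $\Xi$ be the finite group generated by $D$. Consider laws on $D$ giving mass at least $c$ to each digit. Since $0\in D$, their nontrivial Fourier coefficients on $\Xi$ are bounded away from $1$ in modulus. The ratio $r/R$ is constant, so we may fix $\kappa$ such that any alternating sum of $2\kappa$ independent variables with such laws has density at most $q^{\eta r/R}$ on $\Xi$. The constant $C$ is chosen in Step 2. Put $N=Cr$.

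If the assertion fails for this $C$, there is a sequence of counterexamples with $r,\ell\to\infty$ and $\PP(\mathcal E)\ge q^{-o(r)}$. All entropies below refer to $\mathbb Q=\PP(\cdot\mid\mathcal E)$, under which every $z_i$ is free. Conditional versions of $\Phi_J,\Theta,\Psi$ are defined by averaging over conditional laws.

\smallskip
\emph{Step 1: dependence is negligible.} Let $\omega_i$ be the block of $\ell$ digits leading from $z_i$ to $z_{i+1}$. Write $\omega_{<i}$ for its past, and $\zeta$ for the last $\lfloor\sqrt\ell\rfloor$ digits of that past. For each value of $\zeta$, choose one past ending in it. Draw $\omega_i^*$ from the corresponding conditional $\PP$-law, independently of $\omega_{<i}$ given $\zeta$. Let $\tau_i$ be the total variation distance between $(\omega_{<i},\omega_i)$ and $(\omega_{<i},\omega_i^*)$.

The relative entropy of $\mathbb Q$ with respect to $\PP$ is $o(r)$. The chain rule, Pinsker's inequality and (R2) therefore give $\sum_{i<N}\tau_i=o(r)$. So $\rho_i=\sqrt\ell+\tau_i\ell$ satisfies $\sum_{i<N}\rho_i=o(r\ell)$.

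Suppose a variable has $q^{O(\ell)}$ possible values once the conditioning variable is given. By coupling, a change of size $\tau$ in the joint law changes its conditional entropy by $O(\tau\ell+1)$. As $\sH(\zeta)\ll\sqrt\ell$, this yields
\begin{equation}\label{info}
\sI(\omega_i;\omega_{<i})\ll\rho_i.
\end{equation}
Let $\cG$ be any function of $\omega_{<i}$. The difference
$$\sH(B_jz_{i+1}\mid\omega_i,\zeta,\cG)-\sH(B_jz_i\mid\omega_i,\zeta,\cG)$$
is unchanged if both terms are also conditioned on $B_{j-b}z_i$. It therefore changes by $O(\rho_i)$ when $\omega_i$ is replaced by $\omega_i^*$. After this replacement, Proposition~\ref{step} applies for each value of $(\zeta,\cG)$, by \eqref{walk}. By \eqref{info}, removing $\omega_i$ and $\zeta$ from the conditioning in the entropies of $z_i$ costs $O(\rho_i)$ per term. For $|J|\ll r$ and $\epsilon$ as in that proposition, we obtain
\begin{equation}\label{mono}
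\Phi_J(z_{i+1}\mid\omega_i,\cG)\ge\Phi_J(z_i\mid\cG)+\epsilon\Theta(z_i\mid\cG)-O(r\rho_i)-o(r\ell).
\end{equation}
These errors add up to $o(r^2\ell)$ over $i<N$.

\smallskip
\emph{Step 2: a time at which entropy stalls.} Take $J=[r,(b+2)R)$. Then $0\le\Phi_J(z_i)\le C_2r^2\ell$ with $C_2$ independent of $C$. Use \eqref{mono} with trivial $\cG$ and the better value of $\epsilon$ at each time. This gives
$$\sum_{i<N}\max(\Theta(z_i),0)\le(2C_2+o(1))r^2\ell.$$

Let $\Sigma=\Xi^{R\ell}$ act on $B_R\backslash X$, with $(\xi_j)$ acting as $u_A$ for $A=\sum_{j<R\ell}T^{-j}\xi_j$. For $i\le N-R$, put
$$Y=B_Rz_i,\qquad\xi=(\omega_i,\dots,\omega_{i+R-1}),\qquad I_i=\sI(\xi;\xi Y).$$
The orbit $\xi Y=B_Rg^{-R\ell}z_{i+R}$ is determined by $B_jz_{i+R}$ when $j\ge(b+1)R$. Hence
$$RI_i\le\Phi_J(z_{i+R})-\Phi_J(z_{i+R}\mid\xi)\le\Phi_J(z_{i+R})-\Phi_J(z_i)+o(r^2\ell).$$
The second inequality iterates \eqref{mono}, with $\cG$ the blocks already read since time $i$. Summing gives $\sum_iI_i\le(C_2+o(1))r^2\ell$. If $C$ is large in terms of $C_1,C_2,\kappa,\eta$, then some $i\le N-R$ satisfies
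\begin{equation}\label{stall}
\Theta(z_i)+\kappa I_i\le\eta r\ell.
\end{equation}
Fix this $i$, and let $h$ and $f_j$ refer to $z_i$.

\smallskip
\emph{Step 3: nearly full entropy along $U$ and $V$.} By \eqref{info} and the chain rule, $\sI(\xi;Y)=o(r\ell)$. The $\mathbb Q$-law of $\xi$ is at most $q^{o(r)}$ times its $\PP$-law. For $2\kappa$ independent strings with the latter law, reveal one position at a time and use the choice of $\kappa$. This shows that Lemma~\ref{zigzag} applies with $s=\eta r\ell+o(r)$. Thus
$$\sH(\widetilde Y)-\sH(Y)\le\kappa I_i+(\eta+o(1))r\ell.$$

The space $M$ is finite-dimensional over $\F_p(\!(T^{-1})\!)$, and $L$ is the span of $D$. So the $\F_p[\![T^{-1}]\!]$-span of $D$ is open in $L$. For large $r$, the image of $\Sigma$ in $G_0/B_R$ therefore contains $P/B_R$, where
$$P=\{u_A:A\in U,\ \|A\|\le q^{-r\ell}\}B_R.$$
By concavity of entropy, $\sH(\widetilde Y)\ge h(P)+\log[P:B_R]$. Since $P_j=U_\ell$ for $r\le j<R$, \eqref{slice} gives
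$$\sum_{r\le j<R}\big(\log|U_\ell|-f_j(U)\big)\le\kappa I_i+(\eta+o(1))r\ell.$$
Adding $\Theta(z_i)$ to the left side produces $\Psi(z_i)/\dim V$. By \eqref{stall},
$$\Psi(z_i)\le(\tfrac23c_1+o(1))r\ell.$$

\smallskip
\emph{Step 4: the contradiction.} The numbers $f_j(V)$ are conditional entropies over disjoint steps of one chain of partitions, all coarser than $Y$. Hence $\Psi(z_i\mid\xi)\le\Psi(z_i)+\sI(\xi;Y)$. Applying Lemma~\ref{full} for each value of $\xi$, we get
$$\delta_{2r}(z_{i+C_1r})\le(\tfrac23c_1+o(1))r\ell.$$
Now use \eqref{mono} with $J=[r,2r)$ and $\epsilon=0$ up to time $N$:
$$\delta_r(z_N)\le\frac1r\sum_{j\in J}\delta_j(z_N)\le\frac1r\sum_{j\in J}\delta_j(z_{i+C_1r})+o(r\ell)\le(\tfrac23c_1+o(1))r\ell.$$
But $z_N\in\cB$ forces $\delta_r(z_N)\ge-\log\mu(\cB)\ge c_1r\ell$.
\end{proof}

\begin{thm}[Effective equidistribution]\label{eff}
There is $\delta>0$ such that, for all bounded $G_l$-invariant $\varphi$, all $x$ and all $N\ge0$,
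$$\Big|\int\varphi(g^Nu_Ax)\,d\nu(A)-\int\varphi\,d\mu\Big|\ll\hgt(x)\,q^{l-\delta N}\|\varphi\|_\infty.$$
\end{thm}
\begin{proof}
We may assume that $\int\varphi\,d\mu=0$, $|\varphi|\le1$, $N$ is large, and $l\le\delta N$. For $\nu'\in\cN$ and $i\ge1$, put $\psi_{\nu'}(y)=\int\varphi(g^iu_Ay)\,d\nu'(A)$. Lemma~\ref{good}, applied to affine functions, shows that balls of radius $q^{-i}$ have $\nu'$-measure $O(q^{-\theta i})$. Since $\|T^iB\|\ge q^{2i}\|B\|$, \eqref{mix} gives
$$\|\psi_{\nu'}\|_2^2=\iint\langle\varphi\circ u_{T^i(A-A')},\varphi\rangle\,d\nu'(A)\,d\nu'(A')\ll q^{-\theta i}+q^{d^2l-c_0i}.$$
So there is $c_2\in(0,1)$ such that $\|\psi_{\nu'}\|_2^2\le q^{-4c_2i}$ for large $i$ and $l\le c_2i$. In that case $\psi_{\nu'}$ is $G_{(b+1)i}$-invariant.

Fix $C$ and $\ell$ as in Proposition~\ref{dim} for $c_1=c_2/(b+1)$. Let $r$ be the largest multiple of $b+1$ with $(C+1)r\ell\le N$. Put $i=r\ell/(b+1)\asymp N$, so that $l\le c_2i$ if $\delta$ is small. Take the largest $s\le i$ with $|D|^s\le q^{c_2i}$.

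By (R2), every conditional law of $\sum_jT^{-j}\xi_{N-i+j}$ given $\cF_{N-i}$ is within $O(q^{-cs})$ of one of $|D|^s$ fixed measures $\nu'$. Let $\cB$ be the union of the corresponding sets $\{|\psi_{\nu'}|>q^{-c_2i}\}$. It is $B_r$-invariant, and $\mu(\cB)\le q^{-c_2i}=q^{-c_1r\ell}$.

Apply Proposition~\ref{dim} conditionally on $\cF_{N-i-Cr\ell}$, and use Proposition~\ref{height} for freeness. We get
$$\PP(y_{N-i}\in\cB)\ll q^{-\delta_*r}+r\hgt(x)q^{-\theta_1(r-b)\ell}.$$
By \eqref{walk}, the integral to be estimated is $O(q^{-cs}+q^{-c_2i}+\PP(y_{N-i}\in\cB))$. This gives the result.
\end{proof}

We conclude by Gordin's martingale approximation and the following theorem of Stout \cite{St}. Let $Z_N$ be a martingale whose conditional variances have partial sums $s_N^2\to\infty$. Suppose $|Z_N-Z_{N-1}|\le K_Ns_N/\sqrt{\log\log s_N^2}$ with $K_N$ predictable and $K_N\to0$. Then $\limsup Z_N/\sqrt{2s_N^2\log\log s_N^2}=1$ almost surely, with natural logarithms.

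\begin{proof}[Proof of Theorem~\ref{main}]
We use the martingale strong law in the following form. If $j$ is fixed and the $Y_i$ are $\cF_{i+j}$-measurable and bounded in $L^2$, then
\begin{equation}\label{slln}
\sum_{i<N}\big(Y_i-\E(Y_i\mid\cF_i)\big)=o(N)\quad\text{almost surely}.
\end{equation}
Put $b_i=1+\log\hgt(y_i)$. By Proposition~\ref{height}, each moment of $b_i$ is bounded in $i$, and $b_i=O(\log i)$ almost surely. By \eqref{drift} and Jensen's inequality,
$$\E\big(\hgt(y_{i+i_0})^{1/2}\mid\cF_i\big)\le1+(\hgt(y_i)/2)^{1/2}.$$
So \eqref{slln} gives $\limsup\frac1N\sum_{i<N}\hgt(y_i)^{1/2}\le4$. In particular $\limsup\frac1N\sum_{i<N}b_i^2\ll1$.

Let $\varphi$ be bounded, $G_l$-invariant and of mean zero. Put $X_i=\varphi(g^iu_Ax)$ and $S_N=\sum_{i<N}X_i$. Then $X_i$ is $\cF_{i+l}$-measurable. Applied conditionally, Theorem~\ref{eff} gives
$$|\E(X_{N+j}\mid\cF_N)|\ll\min\big(1,\hgt(y_N)q^{-\delta j}\big).$$
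Therefore $Z_N=\sum_{i\ge0}\E(X_i\mid\cF_N)$ is a martingale, and
\begin{equation}\label{approx}
|Z_N-S_N|+|Z_{N+1}-Z_N|\ll b_N.
\end{equation}
By \eqref{slln}, $S_N=o(N)$. Thus Birkhoff averages converge almost surely to the integral for every bounded function invariant under some $G_l$.

Fix $j$, and apply this to $(\sum_{i<j}\varphi\circ g^i)^2$. By \eqref{mix},
$$\lim\frac1N\sum_{i<N}(S_{i+j}-S_i)^2=j\sigma(\varphi)^2+O(1).$$
Let $v_i=\E((Z_{i+1}-Z_i)^2\mid\cF_i)$ and $s_N^2=\sum_{i<N}v_i$. Applying \eqref{slln} to $(Z_{i+j}-Z_i)^2-v_i-\dots-v_{i+j-1}$ gives
$$\sum_{i<N}(Z_{i+j}-Z_i)^2=js_N^2+o(N).$$
By \eqref{approx} and Minkowski's inequality, $\limsup|s_N/\sqrt N-\sigma(\varphi)|\ll j^{-1/2}$. Hence $s_N^2/N\to\sigma(\varphi)^2$ almost surely.

If $\sigma(\varphi)>0$, Stout's theorem for $\pm Z_N$ and \eqref{approx} prove \eqref{lil}. If $\sigma(\varphi)=0$, add an independent symmetric walk with steps $\pm\eta$. Stout's theorem then bounds the upper limits in \eqref{lil} by $2\eta$ in absolute value, and $\eta$ is arbitrary.
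\end{proof}

To see that the rate is attained, let $\varphi$ be the indicator of $G_ly$, and put $\rho=\mu(G_ly)\ll q^{-l}$. Each covariance in $\sigma(\varphi)^2$ is at least $-\rho^2$, and the one at $i=0$ is $\rho-\rho^2$. By \eqref{mix}, those with $|i|>C_1l$ add up to $o(\rho)$. So $\sigma(\varphi)^2\ge(1-o(1))\rho>0$ for large $l$.

\section{Matrices with restricted digits}
\begin{proof}[Proof of Theorem~\ref{digits}]
Group the coefficients of $A_{ij}$ into blocks of length $w_i-w_j$. This writes $A=\sum T^{-i}\xi_i$ with $(\xi_i)$ regular. The hull is $L=\bigoplus\Xi_{ij}(\!(t^{-1})\!)$, where $\Xi_{ij}$ is the additive group generated by $D_{ij}-D_{ij}$.

\smallskip
\emph{Sufficiency.} Assume (i) and (ii). The graph $E$ is connected, since otherwise (i) would apply both to a component and to its complement. We show that $L$ is expanding with $\bk=\F_p(\!(t^{-1})\!)$. It is a nonzero $\bk$-space, so it contains a line.

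Let $W\ne0$ be a graded $L$-invariant $\bk$-subspace of $V$ with $\deg W\le0$, represented by $\bv$. By unipotence, $\bv$ is fixed by $L$. The diagonal torus over $\bk$ normalizes $L$, so each weight component $\bv_\chi$ is also fixed by $L$. Here $\chi\in\mathbb Z^d$ has sum zero.

Let $e_{ij}$ denote the matrix units. For $0\ne z\in\Xi_{ij}$, the groups $I+\bk ze_{ij}$ and $I+\bk z^{-1}e_{ji}$ generate a copy $G_{ij,z}$ of $SL(2,\bk)$. A nonzero $\bv_\chi$ is a highest weight vector for it. Hence $\chi_i\ge\chi_j$ for $(i,j)\in E$, and (i) applies to the superlevel sets of $\chi$. If $\chi\ne0$, this gives
$$\deg W=\sum_i\chi_iw_i=\int_{\mathbb R}\sum_{i:\,\chi_i>s}w_i\,ds>0,$$
a contradiction. So $\bv$ has weight zero. It is fixed by a Borel subgroup of each $G_{ij,z}$, and hence by $G_{ij,z}$.

Conjugating by a diagonal matrix over $\F_q$, we arrange that $1\in\Xi_{ij}$ along a spanning tree of $E$. Then $W$ is invariant under $SL(d,\bk)$. By (ii), the $\Xi_{ij}$ now generate the field $\F_q$. The module $V_\bk=\mathfrak{sl}_d(\bk)/\text{scalars}$ is absolutely irreducible in every characteristic. So $W=V_\bk\otimes_\bk Y$ for a $\bk$-subspace $Y\subset\bK$.

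For $z\in\Xi_{ij}$, both $I+ze_{ij}$ and $I+(1+z)e_{ij}$ preserve $W$. Conjugate $Ye_{ji}$ by them and read the $(i,j)$ entry. This shows that $z^2$ and $(1+z)^2$ belong to the field $\{z'\in\F_q:z'Y\subset Y\}$. So does $z$, by subtraction if $p$ is odd, and because finite fields are perfect if $p=2$. This field is therefore $\F_q$. Hence $Y=\bK$ and $W=V$. Thus $L$ is expanding, and Theorem~\ref{main} applies.

\smallskip
\emph{Necessity.} Fix $B\in\operatorname{supp}\nu$ and $x=u_{-B}\bZ^d$. The lattices in question have the form $\Lambda=g^Nu_A\bZ^d$ with $A\in L$.

If $I$ violates (i), then $\Lambda$ contains the lattice $g^Nu_A\bZ^I$ of $F=\bK^I$, of covolume at most $1$. If (ii) fails, put $z=\mathrm{diag}(c_i)$. Then $\Lambda$ contains $g^Nu_Az\F'[t]^d$, a unimodular $\F'[t]$-lattice in $F=z\F'(\!(t^{-1})\!)^d$.

In either case, Minkowski's theorem gives a nonzero vector in $\Lambda\cap F\cap\cO^d$. The lattices with such a vector form a closed subset of $X$. This subset is $\mu$-null, since $F$ is Haar null in $\bK^d$. Its complement is the required open set, and \eqref{lil} fails for any nonzero $\varphi\ge0$ supported there.
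\end{proof}

\section{Equidistribution for unbounded functions}
\begin{proof}[Proof of Theorem~\ref{unb}]
The function $\alpha$ is $G_0$-invariant. It is integrable by Siegel's formula and \cite[Lemma 5.1]{KL}. Put $\alpha_i=\min(\alpha,i)$ and $X_i=\alpha_i(y_i)$. For some $\delta'>0$ and all $i\le j$,
$$|\mathrm{Cov}(X_i,X_j)|\ll_x q^{-c_0(j-i)}\|\alpha_j\|_2^2+q^{-\delta'j}.$$
To see this, fix a small $\eta>0$. If $j-i\le\eta j$, apply Theorem~\ref{eff} at time $i$ to the $G_{b(j-i)+1}$-invariant function $\alpha_i\cdot(\alpha_j\circ g^{j-i})$, and then use \eqref{mix}. Otherwise apply Theorem~\ref{eff} conditionally on $\cF_i$.

Hence $\mathrm{Var}\sum_{i<N}X_i\ll N\|\alpha_N\|_2^2$. Along any geometric sequence of $N$, we have $\sum_N\|\alpha_N\|_2^2/N\ll\|\alpha\|_1$. As in Etemadi's proof of the strong law, Chebyshev's inequality and positivity now give $\frac1N\sum_{i<N}X_i\to\int\alpha\,d\mu$ almost surely. Theorem~\ref{eff} also gives $\sum_i\PP(\alpha(y_i)>i)<\infty$, so the truncation may be removed.

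By Theorem~\ref{main}, the empirical measures of the orbit converge weakly to $\mu$ almost surely. Since their integrals of $\alpha$ converge to $\int\alpha\,d\mu$, the function $\alpha$ is uniformly integrable with respect to them. This gives convergence for all of $C_\alpha(X)$.
\end{proof}

\end{document}
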